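\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sq}[1]{[\![#1]\!]}

\title{$W^{m,p}$-Solution ($1<p\le\infty$) of Linear Degenerate Backward SPDEs and the Sharp Regularity of the Second Unknown}
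\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve linear degenerate backward stochastic partial differential equations on $\R^d$ in $L^s(\Omega;C([0,T];W^{m,p}))$ for all $m\ge0$ and $1<p,s<\infty$, with an estimate that extends to $p=\infty$ and fails at $p=1$. We also determine the regularity of the combination $r=q+\nabla u\,\sigma$ of the two unknowns. It satisfies an estimate in $L^2(0,T;W^{m,p})$ exactly when $p\le2$. In the square function norm it loses exactly $\min\{d,2\}\,|1/2-1/p|$ derivatives, and the endpoint estimate holds. The theorem of Du, Tang and Zhang [J. Differential Equations 254 (2013)] requires $m\ge1$, $s=p\ge2$ and square integrable data, gives weak continuity in time, and estimates $r$ only for $p=2$.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a $d'$-dimensional Wiener process $W$ on a complete probability space $(\Omega,\sF,\bP)$. Write $\{\sF_t\}$ for its augmented filtration and $\sP$ for the predictable $\sigma$-algebra. We study the backward stochastic partial differential equation (BSPDE)
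\begin{equation}\label{eq}
du=-\big(a^{ij}u_{ij}+b^iu_i+cu+\sigma^{ik}q^k_i+\nu^kq^k+f\big)\,dt+q^k\,dW^k_t,\qquad u(T)=\vf,
\end{equation}
on $[0,T]\times\R^d$ for a pair $(u,q)$. The subscripts $i,j,h$ denote spatial derivatives, and repeated indices are summed. Such equations are adjoint to the Zakai equations of filtering, and they are the Kolmogorov equations of diffusions with random coefficients. In both roles the matrix $2a-\sigma\sigma^*$ is nonnegative but may be singular.

Zhou \cite{Zhou} solved the degenerate equation for $\sigma=0$, and Ma and Yong \cite{MY} did so under a symmetry condition on $\sigma$. Tang \cite{Tang} obtained classical solutions by stochastic flows. Du, Tang and Zhang \cite[Theorem 2.1]{DTZ} removed the symmetry condition from the Sobolev theory. For $m\ge1$, $p\ge2$ and data in both $W^{m,2}$ and $W^{m,p}$, they estimated $\E\sup_t\|u(t)\|_{m,p}^p$ and proved that $u$ is weakly continuous in $W^{m,p}$. For
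\[
r:=q+\nabla u\,\sigma
\]
their theorem gives a bound in $W^{m,2}$ only. Later work includes semi-linear equations and their link with forward-backward SDEs \cite{DZ,MYZ}, and, for $\sigma=0$, unbounded coefficients in weighted $L^2$-Sobolev spaces \cite{XXXY}. For degenerate \emph{forward} equations with $p\ge2$, Gerencs\'er, Gy\"ongy and Krylov \cite{GGK} obtained all moments without square integrability of the data.

Less is known about the second unknown when $p\ne2$. The Burkholder--Davis--Gundy (BDG) inequality singles out the square function norm
\begin{equation}\label{sqnorm}
\sq{r}_{\mu,p}:=\Big\|\Big(\int_0^T|(1-\Delta)^{\mu/2}r(t,\cdot)|^2dt\Big)^{1/2}\Big\|_{L^p(\R^d)}.
\end{equation}
Du, Qiu and Tang \cite{DQT} use it for super-parabolic equations with $p\le2$, and treat a restricted class of such equations for $p>2$. They also show that, when all coefficients vanish, it is estimated without loss of derivatives for every $1<p<\infty$. See \cite{LvN} for an abstract theory in UMD spaces, and \cite{HLP} for $L^p$ estimates on bounded domains in which the second unknown is measured in $L^2$.

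In this paper we solve \eqref{eq} for all $m\ge0$ and $1<p\le\infty$, with any moment greater than one. For $p<\infty$ we prove that data in $W^{m,p}$ control $\sq r_{m-\gamma,p}$, where
\begin{equation}\label{gamma}
\gamma:=\kappa\,\Big|\frac12-\frac1p\Big|,\qquad \kappa:=\min\{d,2\},
\end{equation}
and that no smaller $\gamma$ will do. The loss comes from transport. The BDG inequality controls a square function along the characteristics, whereas \eqref{sqnorm} is taken at fixed points of space. The number $\kappa$ is the dimension of a Brownian path in $\R^d$.

We take two ideas from \cite{DTZ}: the unknown $r$, and the application of one convex function to the vector of all derivatives of $u$. We show that $\|u(t)\|_{m,p}$ is a subsolution of a scalar BSDE, and then argue as in the $L^p$ theory of Briand et al.\ \cite{BDHPS}. Uniqueness rests on a commutator lemma in the tradition of \cite{DL,LL,PS}. The endpoint estimate of $r$ needs more. We interpolate between weak type bounds for its averages on dyadic cubes, with a change of measure like that in the classical proof of Paley's inequality. For $p<2$ the main step is a Vitali-type selection of cubes which is adapted to the filtration and is encoded in a test function with bounded second derivatives.

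Section 2 states the main theorem. Section 3 proves it from two lemmas, whose proofs occupy Sections 5 and 6. Section 4 shows that the theorem is sharp.

\section{Preliminaries and the main result}

We use the following notation.

$\bullet$ $\|\cdot\|_p$ is the norm of $L^p=L^p(\R^d)$, $p'$ is the conjugate exponent, and $\la\cdot,\cdot\ra$ is the pairing of distributions and test functions. We norm $W^{m,p}$ by $\|v\|_{m,p}=\|(\sum_{|\alpha|\le m}|D^\alpha v|^2)^{1/2}\|_p$.

$\bullet$ $\eta(x)=\exp(-\sqrt{1+|x|^2})$, and $S_\eps v=\zeta_\eps*v$ for a standard nonnegative mollifier $\zeta_\eps$ supported in $\{|x|\le\eps\}$, $0<\eps\le1$.

$\bullet$ $\bL^\theta_1$ and $\bL^\theta_2$ consist of the predictable fields in $L^\theta(\Omega;L^1(0,T;L^\theta))$ and $L^\theta(\Omega;L^2(0,T;L^\theta))$, respectively.

$\bullet$ The size of the data is the random variable
\[
\xi_{m,p}=\xi_{m,p}(\vf,f):=\|\vf\|_{m,p}+\int_0^T\|f(t)\|_{m,p}\,dt.
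\]

The coefficients and $f$ are $\sP\otimes\mathcal B(\R^d)$-measurable, $a$ is symmetric, and $\vf$ is $\sF_T\otimes\mathcal B(\R^d)$-measurable. For an integer $m\ge0$ we assume the following for all $(\omega,t)$.

\medskip
(\textbf P) The matrix $2a-\sigma\sigma^*$ is nonnegative. Its nonnegative square root is denoted by $\rho$.

\medskip
($\mathbf A_m$) The $W^{m,\infty}$ norms of $a,b,c,\sigma,\nu$ and the $W^{1,\infty}$ norms of $\sigma$, $\rho$ and $\beta:=b-\sigma\nu$ are at most $K$.
\medskip

To interpret the equation when $m=0$, put $\Sigma=(\sigma,\rho)$, so that $2a=\Sigma\Sigma^*$. Regard $\R^{d'}$ as the first factor of $\R^{d'+d}$ and set
\[
z:=q+\nabla u\,\Sigma=(r,\nabla u\,\rho).
\]
The index $k$ runs up to $d'$, and $l$ up to $d'+d$. For locally integrable $u,z$, define the distribution $\cA(u,z):=\cP_\Sigma(u,z)+\beta^iu_i$, where
\begin{equation}\label{P}
\begin{split}
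\la\cP_\Sigma(u,z),\psi\ra:={}&-\int u\Big[\tfrac12\Sigma^{il}\Sigma^{jl}\psi_{ij}+\Sigma^{jl}\Sigma^{il}_i\psi_j+\tfrac12\big(\Sigma^{il}_i\Sigma^{jl}_j-\Sigma^{il}_j\Sigma^{jl}_i\big)\psi\Big]dx\\
&-\int z^l(\Sigma^{il}\psi)_i\,dx.
\end{split}
\end{equation}
For any Lipschitz matrix $\Sigma$, any $u\in C^2$ and any $\R^{d'+d}$-valued $q\in C^1$,
\begin{equation}\label{Pid}
\cP_\Sigma(u,q+\nabla u\,\Sigma)=\tfrac12\Sigma^{il}\Sigma^{jl}u_{ij}+\Sigma^{il}q^l_i.
\end{equation}
For smooth $\Sigma$ this is an integration by parts in which the second derivatives of $\Sigma$ cancel. The general case follows by mollifying $\Sigma$. Thus the bracket in \eqref{eq} equals $\cA(u,z)+cu+\nu^kr^k+f$.

\begin{defn}
A \emph{generalized solution} of \eqref{eq} is a pair $(u,q)$, with $q$ possibly distribution-valued, such that $\eta^\lambda u,\eta^\lambda z\in\bL^\theta_2$ for some $\lambda\ge0$ and $\theta\in(1,2]$, and for each $\psi\in C_0^\infty$ and a.e.\ $(\omega,t)$,
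\[
\la u(t),\psi\ra=\la\vf,\psi\ra+\int_t^T\la\cA(u,z)+cu+\nu^kr^k+f,\psi\ra\,dt'-\int_t^T\la q^k,\psi\ra\,dW^k.
\]
\end{defn}

\begin{rmk}\label{rmk:root}
This class is linear, since $\theta$ may be lowered at the price of raising $\lambda$. It contains the solutions of \cite{DTZ}, because \eqref{Pid} extends to $u\in W^{1,2}$ and $q\in L^2$. The square root of a nonnegative matrix function in $W^{2,\infty}$ is Lipschitz, with a constant depending only on $d$ and on that norm \cite[Theorem 5.2.3]{SV}. Hence ($\mathbf A_m$) follows from the hypothesis of \cite{DTZ}, which includes $a,\sigma\in W^{2,\infty}$ also for $m=1$.
\end{rmk}

Unless stated otherwise, $C$ depends only on $d,d',m,K,T$, and $C_{p,s}$ may also depend on $p,s$.

\begin{thm}\label{main}
Let {\rm(\textbf P)} and {\rm($\mathbf A_m$)} hold for some $m\ge0$. Let $1<p\le\infty$, $1<s<\infty$ and $\E\xi_{m,p}^s<\infty$. Then \eqref{eq} has a unique generalized solution, and it has the following properties.

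{\rm(i)} The field $u$ has a version such that a.s., for all $t\le T$,
\begin{equation}\label{cond}
\|u(t)\|_{m,p}\le e^{C(p'+s')}\big(\E[\xi_{m,p}^s\mid\sF_t]\big)^{1/s},
\end{equation}
and
\begin{equation}\label{sup}
\Big(\E\sup_{t\le T}\|u(t)\|_{m,p}^s\Big)^{1/s}\le e^{C(p'+s')}\big(\E\xi_{m,p}^s\big)^{1/s}.
\end{equation}
If $p<\infty$, then $u\in C([0,T];W^{m,p})$ a.s.

{\rm(ii)} If $p\le2$, then
\begin{equation}\label{small}
\E\Big(\int_0^T\|r(t)\|_{m,p}^2\,dt\Big)^{s/2}\le C_{p,s}\,\E\xi_{m,p}^s.
\end{equation}

{\rm(iii)} If $p<\infty$ and $\gamma$ is given by \eqref{gamma}, then
\begin{equation}\label{sharp}
\E\sq r_{m-\gamma,p}^s\le C_{p,s}\,\E\xi_{m,p}^s.
\end{equation}
\end{thm}

\begin{rmk}
Since ($\mathbf A_m$) implies the conditions of lower order, the case $s=p\ge2$ contains \cite[Theorem 2.1]{DTZ}, with its constant $Ce^{Cp}$. Section 4 shows that the factor $e^{Cp'}$ has the right order, that (i) fails for $p=1$, that (ii) fails for $2<p<\infty$, and that $\gamma$ cannot be lowered.
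\end{rmk}

\begin{cor}
Let {\rm(\textbf P)} and {\rm($\mathbf A_m$)} hold with $m\ge1$, and let $1<p,s<\infty$.

{\rm(a)} If $p\ge2$, then $\E\sq q_{m-1,p}^s\le C_{p,s}\E\xi_{m,p}^s$.

{\rm(b)} For real $\mu\in[0,m]$, let $H^{\mu,p}$ be the Bessel potential space. Then
\[
\E\|u\|^s_{C([0,T];H^{\mu,p})}+\E\sq r^s_{\mu-\gamma,p}\le C_{p,s}\,\E\Big(\|\vf\|_{H^{\mu,p}}+\int_0^T\|f\|_{H^{\mu,p}}dt\Big)^s.
\]
\end{cor}

\begin{proof}
(a) We have $\gamma<1$, and Minkowski's inequality gives $\sq{\nabla u\,\sigma}_{m-1,p}\le C_{p,s}\sup_t\|u\|_{m,p}$.

(b) Let $\mathcal U$ be the complexified map $(\vf,f)\mapsto(u,r)$. For simple data with values in the Schwartz class, apply the three lines theorem on $0\le\operatorname{Re}\lambda\le m$ to
\[
\lambda\mapsto e^{\lambda^2}(1-\Delta)^{\lambda/2}\,\mathcal U\,(1-\Delta)^{(\mu-\lambda)/2}(\vf,f),
\]
measured in the norm of the case $\mu=0$. Imaginary powers of $1-\Delta$ have polynomially growing norms on Hilbert-valued $L^p$. So the theorem, at orders $0$ and $m$, bounds this function on the two boundary lines. General data follow by density.
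\end{proof}

\section{Proof of Theorem \ref{main}}

Let $U,Q,R$ be the vectors of all derivatives of order at most $m$ of $u,q,r$, and put
\[
Z:=Q+\nabla U\,\Sigma.
\]
We use the last notation for any vector-valued pair $(U,Q)$, and let $\cA$ act componentwise. In the first lemma, $(\omega,t)$ is fixed and $\theta\in(1,2]$.

\begin{lem}\label{calc}
{\rm(a)} Let $u,z\in L^\theta$ and $z^\eps:=S_\eps q+\nabla S_\eps u\,\Sigma$. Then $z^\eps-z$ and $S_\eps\cA(u,z)-\cA(S_\eps u,z^\eps)$ tend to zero in $L^\theta$, and their norms are at most $C(\|u\|_\theta+\|z\|_\theta)$.

{\rm(b)} If $u,z\in L^\theta_{\rm loc}$ and $\chi$ is smooth, then
\[
\cA(\chi u,\chi z+u\nabla\chi\,\Sigma)=\chi\cA(u,z)+\Sigma^{il}\chi_iz^l+(a^{ij}\chi_{ij}+\beta^i\chi_i)u.
\]

{\rm(c)} If $U,Z\in L^\theta_{\rm loc}$, then $|R|\le|Z|+C|U|$, and for $|\alpha|\le m$,
\[
D^\alpha\big[\cA(u,z)+cu+\nu^kr^k\big]-\cA(U_\alpha,Z_\alpha)
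\]
is a linear combination of the entries of $U$ and $Z$ with coefficients bounded by $C$.
\end{lem}

\begin{proof}
Friedrichs' lemma \cite[Lemma II.1]{DL} says that, for Lipschitz $B$, the commutator of $S_\eps$ and $B\partial_i$ has norm at most $C\|\nabla B\|_\infty$ on $L^\theta$ and tends strongly to zero. This handles $z^\eps$ and the term with $\beta$. It also shows that mollifications of $(u,q)$ approximate $(u,z)$, or $(U,Z)$, in the spaces concerned. So it suffices to treat mollified pairs.

For these, \eqref{Pid} and the identity $z-\nabla u\,(\Sigma-\Sigma(x))=q+\nabla u\,\Sigma(x)$, with $x$ frozen, give
\begin{align*}
\big[S_\eps\cP_\Sigma(u,z)-\cP_\Sigma(S_\eps u,z^\eps)\big](x)
&=\big\la(a-a(x))^{ij}u_{ij}+(\Sigma-\Sigma(x))^{il}q^l_i,\ \zeta_\eps(x-\cdot)\big\ra\\
&=\big\la\cP_{\Sigma-\Sigma(x)}(u,z),\ \zeta_\eps(x-\cdot)\big\ra.
\end{align*}
On the support of the kernel, $|\Sigma-\Sigma(x)|\le C\eps$. The first expression therefore tends to zero in $L^\theta$. By \eqref{P}, the second is bounded by $C\eps^{-d}\int_{|y-x|\le\eps}(|u|+|z|)\,dy$. This proves (a). Part (b) follows from \eqref{Pid} and the product rule.

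For (c), apply Leibniz' rule to $a^{ij}u_{ij}+b^iu_i+cu+\sigma^{ik}q^k_i+\nu^kq^k$. The terms in which no coefficient is differentiated add up to $\cA(U_\alpha,Z_\alpha)+cU_\alpha+\nu^kZ^k_\alpha$. Those in which $a$ or $\sigma$ is differentiated once form multiples of
\[
a^{ij}_hD^{\alpha-e_h}u_{ij}+\sigma^{ik}_hD^{\alpha-e_h}q^k_i=\Sigma^{il}_hZ^l_{\alpha-e_h+e_i}.
\]
All other terms contain an entry of $U$, or $D^{\alpha'}q^k=Z^k_{\alpha'}-\sigma^{ik}U_{\alpha'+e_i}$ with $|\alpha'|<m$. Leibniz' rule also gives $|D^\alpha r^k-Z^k_\alpha|\le C|U|$.
\end{proof}

We are thus led to systems of the form
\begin{equation}\label{sys}
dU=-[\cA(U,Z)+F]\,dt+Q^k\,dW^k,\qquad |F|\le L(|U|+|Z|)+g,
\end{equation}
where $L$ is a constant and $F$ and $g\ge0$ are predictable. By (c), the derivatives of a solution satisfy \eqref{sys} with $L=C$ and $g=|(D^\alpha f)_{|\alpha|\le m}|$. By (b), the form \eqref{sys} is preserved when $U,Q,g$ are multiplied by $\eta^\lambda(\cdot-y)$, with a new $L$ that does not depend on $y$.

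Call a solution of \eqref{sys} \emph{regular} if, for some $\theta>1$ and $n>2+d/2$,
\[
\eta^{-1}U\in L^\theta(\Omega;C([0,T];W^{n,2})),\qquad \eta^{-1}Q\in L^\theta(\Omega;L^2(0,T;W^{n,2})),
\]
and the equation holds in It\^o's sense for a.e.\ $x$. Call the coefficients \emph{smooth} if each spatial derivative of them and of $\rho$ is bounded in $(\omega,t,x)$. Call the data smooth if they have the same property and vanish outside a fixed ball. The next two lemmas are proved in Sections 5 and 6.

\begin{lem}\label{apriori}
Let $(U,Q)$ be a regular solution of \eqref{sys}, let $1<p,s<\infty$, and suppose that $\xi:=\|U(T)\|_p+\int_0^T\|g\|_p\,dt\in L^s(\Omega)$. Then, with constants depending also on $L$,
\begin{gather}
\|U(t)\|_p\le e^{C(p'+s')}\big(\E[\xi^s\mid\sF_t]\big)^{1/s},\qquad
\E\sup_t\|U(t)\|_p^s\le e^{Cs(p'+s')}\E\xi^s,\label{ap1}\\
\E\Big(\int_0^T\|Z\|_p^2\,dt\Big)^{s/2}\le C_{p,s}\E\xi^s\qquad\text{if }p\le2.\label{ap2}
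\end{gather}
\end{lem}

\begin{lem}\label{square}
Estimate \eqref{sharp} holds for smooth coefficients and smooth data. The constant depends on the coefficients only through $K$.
\end{lem}

Lemma \ref{square} enters only in the last step of the proof of the theorem, and its proof will use the earlier steps. We first draw a consequence of Lemma \ref{apriori} for weak solutions.

\begin{lem}\label{weak}
Let $(U,Q)$ solve \eqref{sys} in the sense of distributions with terminal value $\Phi$. Suppose that $\eta^\lambda(U,Z)\in\bL^\theta_2$, $\eta^\lambda g\in\bL^\theta_1$ and $\eta^\lambda\Phi\in L^\theta(\Omega;L^\theta)$, where $\theta\in(1,2]$. Then $\eta^{\lambda+1}U$ has a version that is continuous in $L^\theta$. If $\Phi=0$ and $g=0$, then $U=0$ and $Q=0$.
\end{lem}

\begin{proof}
After multiplying by $\eta^{\lambda+1}$ we may assume $\lambda=-1$. The operators $S_\eps D^\alpha$ map $\eta L^\theta$ boundedly into $\eta W^{n,2}$ for every $n$. By the mollified equation and the BDG inequality in this Hilbert space, $(U^\eps,Q^\eps):=(S_\eps U,S_\eps Q)$ has a regular version. Its free term is
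\[
F^\eps=S_\eps F+S_\eps\cA(U,Z)-\cA(U^\eps,Z^\eps).
\]
Lemma \ref{calc}(a) and dominated convergence give $(U^\eps,Z^\eps)\to(U,Z)$ in $\bL^\theta_2$ and $F^\eps\to F$ in $\bL^\theta_1$. Apply \eqref{ap1} to $U^\eps-U^{\eps'}$ with $p=s=\theta$, $L=0$ and $g=|F^\eps-F^{\eps'}|$. It shows that $U^\eps$ converges in $L^\theta(\Omega;C([0,T];L^\theta))$.

If $\Phi=0$ and $g=0$, then $|F^\eps|\le L(|U^\eps|+|Z^\eps|)+g^\eps$ with $g^\eps\to0$ in $\bL^\theta_1$. Lemma \ref{apriori} then gives $U=0$ and $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} Apply Lemma \ref{weak} to the difference of two solutions.

\medskip\noindent\emph{Existence. Step 1.} Let the coefficients and data be smooth. We use the following case of \cite[Theorem 2.1]{DTZ}: under (\textbf P), with smooth coefficients and with data that are square integrable with values in every $W^{n,2}$, there is a solution with $u,q\in L^2(\Omega\times(0,T);W^{n,2})$ for every $n$. Apply it to the equation for $\eta^{-2}(u,q)$, which has the same $a,\sigma$ and smooth lower order coefficients. By that equation, $\eta^{-2}u\in L^2(\Omega;C([0,T];W^{n,2}))$ for every $n$.

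Hence $\eta^\lambda(U,Q)$ is regular for $\lambda\in\{-1,0,1\}$, and
\begin{equation}\label{weighted}
\eta^\lambda(U,Z)\text{ satisfies \eqref{ap1} and \eqref{ap2} with }\xi=\xi_{m,p}(\eta^\lambda\vf,\eta^\lambda f).
\end{equation}
Letting $p\to\infty$, we obtain \eqref{ap1} for $p=\infty$ too.

\medskip\noindent\emph{Step 2.} In the general case put
\[
\vf_n=1_{\{\|\vf\|_{m,p}\le n\}}\,\chi(\cdot/n)S_{1/n}\vf,
\]
where $\chi\in C_0^\infty$ equals $1$ near $0$, and define $f_n(t)$ in the same way. These data are smooth. Each of the weighted sizes in \eqref{weighted} is at most $C$ times that of $(\vf,f)$.

Let $\sigma_n,\beta_n,c_n,\nu_n$ be the mollifications by $S_{1/n}$. If $m\le1$, let $\rho_n=S_{1/n}\rho$. If $m\ge2$, let
\[
\rho_n=\big(S_{1/n}(\rho^2)+Cn^{-1}I_d\big)^{1/2},
\]
with $C$ so large that $\rho_n^2\ge\rho^2+n^{-1}I_d$. Put $2a_n=\sigma_n\sigma_n^*+\rho_n^2$ and $b_n=\beta_n+\sigma_n\nu_n$. These coefficients are smooth and, by Remark \ref{rmk:root}, satisfy ($\mathbf A_m$) uniformly in $n$. Let $(u_n,q_n)$ be the solutions from Step 1. If $m\ge2$, we use $\rho$ instead of $\rho_n$ in the definition of $Z_n$, which does not increase $|Z_n|$.

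Let $\theta=\min\{p,s,2\}$. By \eqref{weighted} and H\"older's inequality, $\eta(U_n,Z_n)$ is bounded in the reflexive space $\bL^\theta_2$. Pass to a weakly convergent subsequence. All coefficients converge boundedly a.e. So do the first derivatives of $\sigma_n$, of $\beta_n$ and, if $m\le1$, of $\rho_n$. The linear relations between the entries of $U_n$ and $Z_n$ therefore pass to the limit, which is the pair $\eta(U,Z)$ associated with some $(u,q)$.

The equation passes to the limit as well. We use the form \eqref{P} if $m\le1$ and the form \eqref{eq} if $m\ge2$, and note that the Lebesgue and It\^o integrals are bounded linear maps. So $(u,q)$ is a generalized solution.

By Lemmas \ref{calc}(c) and \ref{weak}, $U$ has a version that is continuous in $L^\theta_{\rm loc}$. By Mazur's lemma, convex combinations of $\eta(U_n,Z_n)$ converge strongly and a.e. Fatou's lemma gives \eqref{weighted} for $(U,Z)$, for all exponents and weights for which the right-hand side is finite. At first this holds for a.e.\ $t$ and with essential suprema. It extends to all $t$, because $\|\eta^\lambda U(t)\|_p$ is lower semicontinuous and Brownian martingales are continuous. This proves \eqref{cond}--\eqref{small}.

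\medskip\noindent\emph{Step 3.} Let $(u^{(n)},q^{(n)})$ solve the equation with the original coefficients and the data $(\vf_n,f_n)$. By \eqref{weighted} with $\lambda=-1$ and $p=\infty$, the field $\eta^{-1}U^{(n)}$ is bounded. Since $U^{(n)}$ is continuous in $L^\theta_{\rm loc}$, it is continuous in $L^p$ for $p<\infty$. For such $p$ we have $\E\xi_{m,p}^s(\vf-\vf_n,f-f_n)\to0$, so \eqref{sup} shows that $u$ is continuous in $W^{m,p}$.

For later use we note that, for every $p\le\infty$, \eqref{weighted} with $\lambda=1$ and both exponents equal to $\theta$ gives
\begin{equation}\label{stab}
\eta R^{(n)}\to\eta R\quad\text{in }\bL^\theta_2.
\end{equation}

\noindent\emph{Step 4.} The norm $\sq r_{m-\gamma,p}$ is the supremum of the pairings of $r$ with countably many functions in $C_0^\infty((0,T)\times\R^d)$. It is therefore convex, and lower semicontinuous under convergence in $L^1_{\rm loc}$. Lemma \ref{square} for $(u_n,q_n)$ and Fatou's lemma for the convex combinations in Step 2 give \eqref{sharp}.
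\end{proof}

\section{Sharpness of the main result}

In this section $d,d'\ge1$, $m\ge0$ and $T>0$ are arbitrary, and $f=0$. The examples depend on a large integer $N$ and satisfy (\textbf P) and ($\mathbf A_m$) with $K$ independent of $N$. The signs $\lesssim$ and $\gtrsim$ hide constants independent of $N$.

\begin{prop}
If $1<p<\infty$, any constant $C_0$ for which $\|u(0)\|_{m,p}\le C_0\operatorname*{ess\,sup}_\omega\|\vf\|_{m,p}$ holds for all such equations satisfies $C_0\ge e^{(p'-1)T/2}$. For $p=1$ there is no such constant.
\end{prop}

\begin{proof}
Take $\psi,\chi\in C_0^\infty(\{|x|<1\})$ with $\|\psi\|_{m,p}=1$ and $\chi=1$ on the support of $\psi$. Let $x_n=3ne_1$, and let $\epsilon_n$ be the Rademacher functions on $[0,T]$. Let all coefficients vanish except $\nu^1=\sum_n\epsilon_n(t)\chi(x-x_n)$. The variables $\Gamma_n=\exp(\int_0^T\epsilon_n\,dW^1-T/2)$ are independent and identically distributed.

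Choose a random unit vector $(\lambda_n)_{n\le N}$ in $\ell^p$ with $\sum\lambda_n\Gamma_n=\|(\Gamma_n)_{n\le N}\|_{\ell^{p'}}$, and put $\vf=\sum\lambda_n\psi(\cdot-x_n)$. The equation splits into scalar linear BSDEs, and $u(0)=\sum\E[\lambda_n\Gamma_n]\psi(\cdot-x_n)$. By H\"older's inequality,
\[
\|u(0)\|_{m,p}\ge N^{-1/p'}\,\E\|(\Gamma_n)_{n\le N}\|_{\ell^{p'}}.
\]
If $p>1$, the law of large numbers and Fatou's lemma show that the lower limit is at least $(\E\Gamma_1^{p'})^{1/p'}=e^{(p'-1)T/2}$. If $p=1$, the right-hand side is $\E\max_{n\le N}\Gamma_n$, which tends to infinity.
\end{proof}

\begin{prop}\label{loss}
Let $1<p<\infty$ and $\gamma_1<\gamma$. There are equations with deterministic coefficients independent of $x$, and terminal values, for which $\E\sq r^p_{m-\gamma_1,p}/\E\|\vf\|^p_{m,p}\to\infty$ as $N\to\infty$. Consequently \eqref{small} fails for $s=p>2$.
\end{prop}

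\begin{proof}
If $d=1$, let $e(t)=1$. If $d\ge2$, let $e(t)$ alternate between $e_1$ and $e_2$ on consecutive intervals of length $N^{-2}$. Let $e(t)$ be the first column of $\sigma$ and let the other columns vanish. Take $2a=\sigma\sigma^*$ and $b=c=\nu=0$, and put $X_t=\int_0^te\,dW^1$. If $\phi$ is a predictable field that is bounded in every $W^{n,2}$, the It\^o--Wentzell formula shows that
\[
u(t,x)=v(t,x-X_t),\qquad v(t,y)=\int_0^t\phi(t',y)\,dW^1_{t'},
\]
is a solution, with $r=(\phi(t,x-X_t),0,\dots,0)$.

For fixed $\varrho>0$ let $O(y)=\int_0^T1_{\{|y-X_t|\le\varrho/N\}}dt$, and put $\Lambda=N^{-\kappa}\log N$. If $t'-t\ge2N^{-2}$, the first $\kappa$ coordinates of $X_{t'}-X_t$ are independent Gaussian variables with variances at least $(t'-t)/4$. Hence, uniformly in $t$ and $y$,
\[
\int_t^T\bP(|X_{t'}-X_t-y|\le\varrho/N)\,dt'\lesssim\int_0^T\min\{1,(N^2t')^{-\kappa/2}\}\,dt'\lesssim\Lambda.
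\]
By independence of the increments, $\E O(y)^n\lesssim\Lambda^{n-1}\E O(y)$ for each integer $n\ge1$. Also, $\int O\,dy$ is a constant multiple of $N^{-d}$. Jensen's inequality for the probability measure proportional to $O\,dy\,d\bP$ gives
\begin{equation}\label{occ}
\E\int O^{p/2}dy\lesssim N^{-d}\Lambda^{p/2-1}\quad(p\ge2),\qquad
\E\int O^{p/2}dy\gtrsim N^{-d}\Lambda^{p/2-1}\quad(p<2).
\end{equation}

Put $\mu=m-\gamma_1>-1$. Take a real $0\ne\psi\in C_0^\infty$ with $\widehat\psi\ge0$, and let $\psi_N=\psi(N\cdot)$. The functions $(N^{-2}-\Delta)^{\mu/2}\psi$ converge uniformly to $(-\Delta)^{\mu/2}\psi$, which is positive near $0$. So $(1-\Delta)^{\mu/2}\psi_N\gtrsim N^\mu$ on a ball $\{|x|\le\varrho_0/N\}$.

If $p\ge2$, take $\phi(t,y)=\psi_N(y+X_t)$. Then $r^1=\psi_N$ and $\sq r^p_{\mu,p}\gtrsim N^{\mu p-d}$. The BDG inequality and \eqref{occ} give
\[
\E\|\vf\|^p_{m,p}=\E\|v(T)\|^p_{m,p}\lesssim N^{mp-d}\Lambda^{p/2-1}.
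\]
If $p<2$, take $\phi=\psi_N$. Then $\E\|\vf\|_{m,p}^p\lesssim N^{mp-d}$, while \eqref{occ} with $\varrho=\varrho_0$ gives $\E\sq r^p_{\mu,p}\gtrsim N^{\mu p-d}\Lambda^{p/2-1}$. In both cases the ratio is
\[
\gtrsim N^{(\gamma-\gamma_1)p}(\log N)^{-|p/2-1|}\to\infty.
\]
Finally, for $p>2$ we have $\gamma>0$ and, by Minkowski's inequality, $\sq r_{m,p}^2\lesssim\int_0^T\|r\|^2_{m,p}\,dt$.
\end{proof}

\begin{rmk}
The same conclusions hold for every moment $s\in(1,\infty)$. Indeed, Step 6 of Section 6 applies to these examples and would turn an estimate for one moment, valid for all admissible coefficients, into the estimate for $s=p$.
\end{rmk}

\section{Proof of Lemma \ref{apriori}}

\emph{Step 1.} Append to $U$ the component $\delta\eta$, $0<\delta\le1$, and to $Q$ the component $0$. Since $|a^{ij}\eta_{ij}+\beta^i\eta_i|\le C\eta$, the enlarged pair satisfies \eqref{sys} with $L+C$ in place of $L$. We prove the estimates for it and then let $\delta\downarrow0$.

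Now $|U|\ge\delta\eta$, while $U,\nabla U,\nabla^2U,Q,\nabla Q$ are $O(\eta)$ by Sobolev's embedding. This justifies the integrations by parts and the stochastic Fubini theorem below. Put
\[
G(v)=|v|^p,\qquad w=G(U),\qquad y=G'(U)Z=G'(U)Q+\nabla w\,\Sigma.
\]
By \eqref{Pid},
\[
\cA(w,y)=G'(U)\cA(U,Z)+\tfrac12G''(U)(Z^l,Z^l)-\tfrac12G''(U)(Q^k,Q^k).
\]
It\^o's formula therefore gives, for $\psi$ bounded in $C^2$,
\begin{equation}\label{ito}
\begin{split}
d\la w,\psi\ra={}&\big\la\tfrac12G''(U)(Z^l,Z^l)-\cA(w,y)-G'(U)F,\ \psi\big\ra\,dt\\
&+\int\big(y^k\psi+w(\sigma^{ik}\psi)_i\big)dx\,dW^k.
\end{split}
\end{equation}
Here, by \eqref{P},
\begin{equation}\label{Abound}
|\la\cA(w,y),\psi\ra|\le C\int\Big(w\,|\nabla^2\psi|+(w+|y|)(|\psi|+|\nabla\psi|)\Big)dx.
\end{equation}
With $\widehat U=U/|U|$, we also have $G''(U)(Z^l,Z^l)=p|U|^{p-2}(|Z|^2+(p-2)|\widehat U\cdot Z|^2)$.

\medskip\noindent\emph{Step 2.} Let $Y=\|U\|_p$ and
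\[
J=Y^{2-p}\!\int|U|^{p-2}|Z|^2,\qquad J_0=Y^{2-p}\!\int|U|^{p-2}|\widehat U\cdot Z|^2,\qquad V_0^k=Y^{1-p}\!\int|U|^{p-1}\widehat U\cdot Z^k.
\]
The Cauchy--Schwarz inequality gives $|V_0|^2\le J_0\le J$ and $\int|U|^{p-1}|Z|\le Y^{p-1}\sqrt J$. Take $\psi=1$ in \eqref{ito} and apply It\^o's formula to the $p$-th root. We obtain $dY=A\,dt+V^kdW^k$, where $|V-V_0|\le CY/p$ and
\[
A\ge\frac{J+(p-2)J_0-(p-1)|V|^2}{2Y}-C(Y+\sqrt J)-\|g\|_p.
\]
The constant $C$ is independent of $p$, and replacing $V$ by $V_0$ here only changes $C$. Moreover,
\[
J+(p-2)J_0-(p-1)|V_0|^2=(J-J_0)+(p-1)(J_0-|V_0|^2)\ge\frac{J-|V_0|^2}{p'}.
\]
Using $\sqrt J\le|V_0|+(J-|V_0|^2)^{1/2}$ and Young's inequality, we arrive at
\begin{equation}\label{drift}
A\ge\frac{J-|V_0|^2}{4p'Y}-Cp'Y-C|V|-\|g\|_p.
\end{equation}

Let $\widetilde\bP$ be the Girsanov measure under which $W-\int_0^\cdot CV|V|^{-1}1_{\{V\ne0\}}dt$ is a Wiener process. By \eqref{drift},
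\[
e^{Cp't}Y_t+\int_0^te^{Cp't'}\|g\|_p\,dt'
\]
is a local $\widetilde\bP$-submartingale. Its supremum has a $\bP$-moment of order greater than one, and the density has all moments. So it is a submartingale, and $Y_t\le e^{Cp'}\widetilde\E[\xi\mid\sF_t]$. The conditional density given $\sF_t$ has conditional $L^{s'}$ norm at most $e^{Cs'}$. H\"older's inequality gives the first estimate in \eqref{ap1}. The second follows from the first, used with $(1+s)/2$ in place of $s$, and Doob's inequality.

\medskip\noindent\emph{Step 3.} By \eqref{drift}, the drift of $Y^2$ satisfies
\[
2YA+|V|^2\ge\frac J{4p'}-Cp'Y^2-2Y\|g\|_p.
\]
Let $\Xi=\sup_tY_t+\int_0^T\|g\|_p\,dt$, and let $\tau$ be a stopping time for which $\int_0^\tau J\,dt$ is bounded. Since $|V|^2\le2J+CY^2$, the BDG inequality gives
\[
\E\Big(\int_0^\tau J\,dt\Big)^{s/2}\le C_{p,s}\E\Xi^s+C_{p,s}\E\Big[\Xi^{s/2}\Big(\int_0^\tau J\,dt\Big)^{s/4}\Big].
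\]
Absorb the last term, let $\tau\uparrow T$ and use \eqref{ap1}. This yields $\E(\int_0^TJ\,dt)^{s/2}\le C_{p,s}\E\xi^s$. For $p\le2$, H\"older's inequality gives $\|Z\|_p^2\le J$, and \eqref{ap2} follows.\qed

\begin{rmk}\label{energy}
Let $s=p\le2$, and keep the enlarged pair. The stochastic integrand in \eqref{ito} is at most $C\|\psi\|_{C^1}Y^{p-1}(Y+\sqrt J)$. By Step 3, H\"older's inequality and the BDG inequality, the stochastic integral is a martingale. The absolute value of the drift is at most $C\|\psi\|_{C^2}\Theta$, where
\[
\Theta:=\int\big(|U|^p+|U|^{p-2}|Z|^2+|U|^{p-1}g\big)dx.
\]
Taking $\psi=1$, and using $G''(U)(Z^l,Z^l)\ge p(p-1)|U|^{p-2}|Z|^2$, Young's inequality and \eqref{ap1}, we get $\E\int_0^T\Theta\,dt\le C_{p,p}\E\xi^p$.
\end{rmk}

\section{Proof of Lemma \ref{square}}

In this section the coefficients are smooth, and $C$ may also depend on the exponents $p,s,\theta$. The case $p=2$ is \eqref{small}, so let $p\ne2$.

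Let $\cD$ be the set of dyadic cubes $I$ of side length $\ell_I\le1$. Write $x_I$ for the centre of $I$, $(v)_I$ for the mean of $v$ on $I$, and $M$ for the Hardy--Littlewood maximal operator over cubes. Summing a geometric series at each point gives the following fact: if $\mathcal E\subset\cD$, $n\in\{\pm1,\pm2\}$, and a function $\Phi\ge0$ satisfies $\Phi\ge\ell_I^n$ on each $I\in\mathcal E$, then
\begin{equation}\label{geo}
\sum_{I\in\mathcal E}\ell_I^n|I|\le2\int\Phi\,dx.
\end{equation}

Put $h_t(x)=(\int_t^T|R(t',x)|^2dt')^{1/2}$. Define a function $\cT$ and a measure $\fm$ on $\Omega\times\cD$ by
\begin{align*}
p<2:&\qquad\cT=\ell_I^{-\kappa/2}\Big(\int_0^T(|R(t)|)_I^2\,dt\Big)^{1/2},&&\fm=\bP\otimes\sum_I\ell_I^{\kappa}|I|\,\delta_I;\\
p>2:&\qquad\cT=\ell_I^{\kappa/2}\sup_{t\in\mathbb Q\cap[0,T]}\E[(h_t)_I\mid\sF_t],&&\fm=\bP\otimes\sum_I\ell_I^{-\kappa}|I|\,\delta_I.
\end{align*}
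In both cases $\cT$ is sublinear in the data. In Steps 1--3 the data are smooth.

\medskip\noindent\emph{Step 1. A covering estimate.} Let $\theta\in(1,2]$. Enlarge $U$ by $\delta\eta$ as in Section 5, and use the notation of that section with both exponents equal to $\theta$. Thus $w=|U|^\theta$. Given $\lambda>0$, call $I\in\cD$ \emph{active} if $\max_t(w(t))_I\ge\lambda$. We claim that
\begin{equation}\label{cover}
\E\sum_{I\text{ active}}\ell_I^\kappa|I|\le C\lambda^{-1}\E\xi^\theta.
\end{equation}

Let $d=1$. An active interval $I\subset[n,n+1)$ has $\ell_I\le C\lambda^{-1}\sup_t\|\eta(\cdot-n)U\|_\theta^\theta$. By \eqref{geo} and Lemma \ref{apriori}, the left side of \eqref{cover} is at most
\[
C\lambda^{-1}\E\sum_{n\in\mathbb Z}\Big(\|\eta(\cdot-n)U(T)\|_\theta+\int_0^T\|\eta(\cdot-n)g\|_\theta\,dt\Big)^\theta.
\]
Minkowski's inequality gives the claim.

Let $d\ge2$, so that $\kappa=2$. Put $\eta_I=C_d\,\eta((\cdot-x_I)/\ell_I)$, with $C_d$ chosen so that $\eta_I\ge1$ on $I$. For a finite set $\cS\subset\cD$ define
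\[
\Pi=\sum_{I\in\cS}\ell_I^4\eta_I,\qquad\psi_\cS=\Pi^{1/2}.
\]
Write $\Pi=\sum_{j\ge0}2^{-4j}n_j$, where $n_j$ is the sum of the $\eta_I$ with $I\in\cS$ and $\ell_I=2^{-j}$. Then $n_j\le C$, and so $\Pi\le C$. For $k=1,2$ we split the sum at $2^{-j}=\Pi^{1/4}$ and find
\[
|\nabla^k\Pi|\le C\sum_j2^{-(4-k)j}n_j\le C\sum_{2^{-j}\le\Pi^{1/4}}2^{-(4-k)j}+C\Pi^{-k/4}\Pi\le C\Pi^{1-k/4}.
\]
Consequently, uniformly in $\cS$,
\begin{equation}\label{test}
\|\psi_\cS\|_{C^2}\le C,\qquad|\nabla\sqrt{\psi_\cS}|\le C.
\end{equation}

By monotone convergence, it suffices to prove \eqref{cover} with the sum restricted to a fixed family of $N$ cubes. Examine its active cubes in the order of the times $\tau_I=\inf\{t:(w(t))_I\ge\lambda\}$, breaking ties by a fixed ordering. Start from $\cS=\emptyset$, and add the cube $I$ under examination to $\cS$ if and only if $\inf_I\psi_\cS<\ell_I^2$.

Let $I_n$ be the $n$-th cube added and $\tau_n=\tau_{I_n}$. Let $\psi_n$ be $\psi_\cS$ just after this addition, and $\psi_0=0$. If fewer than $n$ cubes are added, put $\tau_n=T$ and $\psi_n=\psi_{n-1}$. Each decision uses only the cubes already examined. Hence $\tau_n$ is a stopping time, and $\psi_n$ is $\sF_{\tau_n}$-measurable and takes finitely many values.

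Every active cube $I$ of the family, whether added or not, satisfies $\psi_N\ge\ell_I^2$ on $I$. So \eqref{geo} gives
\begin{equation}\label{c1}
\sum_{I\text{ active}}\ell_I^2|I|\le2\int\psi_N\,dx\le2\sum_n\ell_{I_n}^2\int\eta_{I_n}^{1/2}dx\le C\sum_n\ell_{I_n}^2|I_n|.
\end{equation}
By \eqref{test} and the selection rule, $\psi_{n-1}\le C\ell_{I_n}^2$ on $I_n$. Since $\psi_n^2\ge\psi_{n-1}^2+\ell_{I_n}^4$ there, we get $\psi_n-\psi_{n-1}\ge C^{-1}\ell_{I_n}^21_{I_n}$ on $\R^d$. Summation by parts, with $\tau_{N+1}=T$, yields
\begin{align*}
\frac\lambda C\sum_n\ell_{I_n}^2|I_n|&\le\sum_{n=1}^N\la w(\tau_n),\psi_n-\psi_{n-1}\ra\\
&=\la w(T),\psi_N\ra-\sum_{n=1}^N\la w(\tau_{n+1})-w(\tau_n),\psi_n\ra.
\end{align*}
By \eqref{ito}, \eqref{test} and Remark \ref{energy}, the expectation of the last line is at most
\[
C\E\|U(T)\|_\theta^\theta+C\E\int_0^T\Theta\,dt\le C\E\xi^\theta.
\]
Together with \eqref{c1}, this proves \eqref{cover}.

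\medskip\noindent\emph{Step 2. Weak type bounds for $p<2$.} We show that, for every $\theta\in(1,2]$,
\begin{equation}\label{wt}
\fm\{\cT>\lambda\}\le C\lambda^{-\theta}\,\E\xi_{m,\theta}^\theta.
\end{equation}
In the setting of Step 1, write $|R|=w^{1/\theta-1/2}v$, and let $h=(\int_0^Tv^2dt)^{1/2}$. Then $v^2=|U|^{\theta-2}|R|^2$, so Remark \ref{energy} gives $\E\|h\|_2^2\le C\E\xi^\theta$. Define $\varrho\in[1,2)$ by $1/\varrho=3/2-1/\theta$, and put $H=(M(h^\varrho))^{1/\varrho}$. The maximal theorem gives $\|H\|_2\le C\|h\|_2$.

Suppose that $I$ is not active at the level $\lambda^\theta$. H\"older's inequality on $I$ gives $(|R(t)|)_I\le\lambda^{1-\theta/2}(v(t)^\varrho)_I^{1/\varrho}$ for a.e.\ $t$. By Minkowski's inequality,
\[
\cT\le\ell_I^{-\kappa/2}\lambda^{1-\theta/2}(h^\varrho)_I^{1/\varrho}\le\ell_I^{-\kappa/2}\lambda^{1-\theta/2}\inf_IH.
\]
So $\cT>\lambda$ forces $\ell_I^\kappa\le\lambda^{-\theta}H^2$ on $I$. We estimate these cubes by \eqref{geo} and the active ones by \eqref{cover}. Letting $\delta\downarrow0$ gives \eqref{wt}.

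\medskip\noindent\emph{Step 3. Endpoint bounds for $p>2$.} Let $H(x)=\sup_{I\ni x}\sup_t\E[(h_0)_I\mid\sF_t]$. Doob's inequality, the maximal theorem and \eqref{small} give
\[
\E\|H\|_2^2\le4\E\|Mh_0\|_2^2\le C\E\xi_{m,2}^2.
\]
If $\cT>\lambda$, then $\ell_I^{-\kappa}\le\lambda^{-2}H^2$ on $I$. By \eqref{geo}, estimate \eqref{wt} holds with $\theta=2$.

Next we show that
\begin{equation}\label{infty}
\|\cT\|_{L^\infty(\fm)}\le C\|\xi_{m,\infty}\|_{L^\infty(\Omega)}.
\end{equation}
Suppose that $\xi_{m,\infty}\le1$, so that $|U|\le C$ by \eqref{cond}. Take a cutoff $0\le\chi\le1$ that equals $1$ on $I$, is supported in $3I$, and has $|\nabla^k\chi|\le C\ell_I^{-k}$ for $k=1,2$. Use \eqref{ito} and \eqref{Abound} with exponent $2$ and $\psi=\chi^2$. They give
\[
\E\Big[\int_t^T\!\!\int\chi^2|Z|^2\,dx\,dt'\Bigm|\sF_t\Big]\le C\ell_I^{d-2}+C\ell_I^{-1}\E\Big[\int_t^T\!\!\int\chi|Z|\,dx\,dt'\Bigm|\sF_t\Big].
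\]
By Young's inequality, $\E[\int_Ih_t^2\,dx\mid\sF_t]\le C\ell_I^{d-2}$. If $d=1$, we apply this to the unit interval containing $I$ instead. In every dimension we obtain $\E[(h_t^2)_I\mid\sF_t]\le C\ell_I^{-\kappa}$, and \eqref{infty} follows from Jensen's inequality.

By \eqref{stab} and Fatou's lemma, the bounds of Steps 2 and 3 extend to all data for which their right-hand sides are finite.

\medskip\noindent\emph{Step 4. Interpolation.} Fix a predictable process $\varpi\ge0$ with $\int_0^T\varpi\,dt\le1$. Let $\mathsf S$ be the disjoint union of the measure spaces $(\Omega,\sF_T,\bP)$ and $(\Omega\times[0,T],\sP,\varpi\,dt\,d\bP)$. A function $\mathbf v=(\vf,v)$ on $\mathsf S$ defines the data $(\vf,\varpi v)$. By Jensen's inequality,
\[
\|\xi_{m,\theta}\|_{L^\theta(\Omega)}\le2\|\mathbf v\|_{L^\theta(\mathsf S;W^{m,\theta})},\qquad1<\theta\le\infty.
\]

We recall the Lipschitz truncation of order $m$. For $v\in C_0^\infty$, let $v^*=M(\sum_{|\alpha|\le m}|D^\alpha v|)$. For each $\lambda>0$ there is $v_\lambda$ with $\|v_\lambda\|_{m,\infty}\le C\lambda$ and $v_\lambda=v$ on $\{v^*\le\lambda\}$. This is trivial for $m=0$. For $m\ge1$ it is Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein} combined with the pointwise inequalities of \cite{BH}. The derivatives of $v_\lambda$ and $v$ also agree a.e.\ on that set. Hence, for $|\alpha|\le m$,
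\[
|D^\alpha v_\lambda|\le C\min\{v^*,\lambda\},\qquad|D^\alpha(v-v_\lambda)|\le Cv^*1_{\{v^*>\lambda\}}.
\]

Let $\mathbf v$ be a simple function with values in $C_0^\infty$, and truncate each of its values. If $p<2$, fix $\theta\in(1,p)$. Apply \eqref{wt} with exponent $\theta$ to $\mathbf v-\mathbf v_\lambda$ and with exponent $2$ to $\mathbf v_\lambda$. With integrals over $\mathsf S\times\R^d$, this gives
\[
\fm\{\cT>2\lambda\}\le C\lambda^{-\theta}\int_{\{\mathbf v^*>\lambda\}}(\mathbf v^*)^\theta+C\lambda^{-2}\int\min\{\mathbf v^*,\lambda\}^2.
\]
If $p>2$, Step 3 gives in the same way
\[
\fm\{\cT>C\lambda\}\le C\lambda^{-2}\int_{\{\mathbf v^*>\lambda\}}(\mathbf v^*)^2.
\]
As in Marcinkiewicz's theorem, multiply by $\lambda^{p-1}$ and integrate in $\lambda$. In both cases,
\begin{equation}\label{strong}
\int\cT^p\,d\fm\le C\int(\mathbf v^*)^p\le C\|\mathbf v\|^p_{L^p(\mathsf S;W^{m,p})}.
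\end{equation}

\noindent\emph{Step 5. From averages to the square function.} We claim that
\begin{equation}\label{avg}
\E\sq r^p_{m-\gamma,p}\le C\E\sq R^p_{-\gamma,p}\le C\int\cT^p\,d\fm.
\end{equation}
The first inequality is Mikhlin's theorem for functions with values in the Hilbert space $L^2(0,T)$.

Let $p<2$, and let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood--Paley projections. The Hilbert-valued Littlewood--Paley inequality and the inclusion $\ell^p\subset\ell^2$ give
\[
\sq R_{-\gamma,p}^p\le C\sum_j2^{-j\gamma p}\sq{\Delta_jR}_{0,p}^p.
\]
Moreover, $|\Delta_jR(t,x)|\le C\sum_{\ell_I=2^{-j}}(1+2^j|x-x_I|)^{-d-1}(|R(t)|)_I$. By the inequalities of Minkowski and Jensen,
\[
\sq{\Delta_jR}_{0,p}^p\le C\sum_{\ell_I=2^{-j}}|I|\Big(\int_0^T(|R(t)|)_I^2\,dt\Big)^{p/2}.
\]
Since $\gamma p=\kappa-\kappa p/2$, this proves \eqref{avg}.

Let $p>2$. We use the inequality of Muckenhoupt--Wheeden and Wolff \cite[Section 3.6]{AH}: for $h\ge0$, $0<\gamma<d$ and $1<p<\infty$,
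\[
\|(1-\Delta)^{-\gamma/2}h\|_p^p\le C\sum_{I\in\cD}\ell_I^{\gamma p}(h)_I^p|I|.
\]
The Bessel kernel is positive, so $\sq R_{-\gamma,p}\le\|(1-\Delta)^{-\gamma/2}h_0\|_p$. We also use the Garsia--Neveu inequality \cite[Chapter VI]{DM}: an integrable, continuous, adapted, increasing process $B$ with $B_0=0$ satisfies
\[
\E B_T^p\le p^p\,\E\sup_t\big(\E[B_T-B_t\mid\sF_t]\big)^p.
\]
Take $B_t=\big((\int_0^t|R|^2dt')^{1/2}\big)_I$. Then $B_T=(h_0)_I$ and $B_T-B_t\le(h_t)_I$, and by continuity the supremum may be taken over rational $t$. Hence $\E(h_0)_I^p\le C\ell_I^{-\kappa p/2}\E\cT(\cdot,I)^p$. Since $\gamma p=\kappa p/2-\kappa$, we obtain \eqref{avg} again.

Combining \eqref{strong} and \eqref{avg}, we get $\E\sq r_{m-\gamma,p}^p\le C\|\mathbf v\|^p_{L^p(\mathsf S;W^{m,p})}$ for simple $\mathbf v$. This extends to all $\mathbf v\in L^p(\mathsf S;W^{m,p})$ by density, \eqref{weighted} and lower semicontinuity. Choose $\varpi=\|f\|_{m,p}$ and $v=f/\varpi$, with $0/0=0$. We conclude that, for arbitrary data,
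\begin{equation}\label{unit}
\xi_{m,p}\le1\ \text{a.s.}\quad\Longrightarrow\quad\E\sq r^p_{m-\gamma,p}\le C\,\E\xi_{m,p}.
\end{equation}

\noindent\emph{Step 6. All moments.} We use Burkholder's good-$\lambda$ method \cite{Bur}. For smooth data, the processes
\[
N_t=\sq{1_{[0,t]}r}_{m-\gamma,p},\qquad\Xi_t=\sup_{t'\le t}\|u(t')\|_{m,p}+\int_0^t\|f\|_{m,p}\,dt'
\]
are finite, continuous, adapted and increasing. For $\lambda,\eps>0$ put
\[
\tau=\inf\{t:N_t\ge\lambda\}\wedge T,\qquad\tau'=\tau\vee\big(\inf\{t:\Xi_t\ge\eps\lambda\}\wedge T\big),\qquad B=\{\tau<\tau'\}\in\sF_\tau.
\]
Then $B\subset\{N_T\ge\lambda\}$, and $\Xi_{\tau'}\le\eps\lambda$ on $B$.

Multiply all coefficients by $1_{(\tau,\tau']}$. This preserves smoothness, (\textbf P) and ($\mathbf A_m$). Consider the new equation with the data $1_Bu(\tau')$ and $1_B1_{(\tau,\tau']}f$, whose size is at most $\eps\lambda1_B$. By martingale representation, its solution is $\E[1_Bu(\tau)\mid\sF_t]$ before $\tau$ and $1_Bu(t\wedge\tau')$ afterwards. Its field $r$ equals $1_Br$ on $(\tau,\tau']$. By \eqref{unit} and scaling,
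\[
\E\sq{1_{(\tau,\tau']}r}^p_{m-\gamma,p}\le C(\eps\lambda)^p\,\bP(N_T\ge\lambda).
\]
On $\{N_T\ge2\lambda,\ \Xi_T<\eps\lambda\}$ we have $\tau'=T$, and the norm on the left is at least $\lambda$. Therefore
\[
\bP(N_T\ge2\lambda)\le C\eps^p\,\bP(N_T\ge\lambda)+\bP(\Xi_T\ge\eps\lambda).
\]
Integrating against $s\lambda^{s-1}d\lambda$ over $(0,n)$ gives
\[
2^{-s}\E(N_T\wedge n)^s\le C\eps^p\,\E(N_T\wedge n)^s+\eps^{-s}\E\Xi_T^s.
\]
Choose $\eps$ small and let $n\to\infty$. By \eqref{sup}, $\E N_T^s\le C\E\Xi_T^s\le C\E\xi_{m,p}^s$, which is \eqref{sharp}.\qed

\end{document}
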